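# A short proof of the Hermer–Luke–Sturm theorem on expansive Markov operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermer, Luke and Sturm gave Wasserstein convergence rates for iterated random maps that may be expansive, on compact subsets of Hadamard spaces. We replace their argument by one lemma and a telescoping sum. The proof uses no curvature, Feller theory or nearest invariant measures. When the comparison function $\theta$ is nondecreasing, it works on every complete separable metric space. The original proof tacitly uses this monotonicity, although the theorem does not assume it. An elementary argument with mixtures of measures removes it, and so proves the theorem exactly as stated.

## 1. The theorem

Let $(G,d)$ be a complete separable metric space. Let $T_i:G\to G$, $i\in I$, be maps with $(x,i)\mapsto T_ix$ measurable, and let $\xi$ be a random index. Write $\mu P$ for the law of $T_\xi X$, where $X\sim\mu$ is independent of $\xi$.

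We work in the space $\mathscr P_2(G)$ of probability measures with finite second moment, with the quadratic Wasserstein distance $W$. We quote two standard facts: optimal couplings exist, and $W$ is a complete metric [9, Theorems 4.1 and 6.18]. Put
$$
S=\{\pi\in\mathscr P_2(G):\pi P=\pi\},\qquad D(\mu)=\inf_{\pi\in S}W(\mu,\pi).
$$

Fix $\epsilon\ge0$, $\tau>0$, $\bar t>0$ and a *gauge* $\rho$, that is, an increasing homeomorphism of $[0,\infty)$. Suppose that
$$
\theta(t)=\big((1+\epsilon)t^2-\tau\rho^{-1}(t)^2\big)^{1/2}
$$
satisfies $0<\theta(t)<t$ on $(0,\bar t\,]$. Then $\theta$ is continuous on $[0,\bar t\,]$ and $\theta(0)=0$. Let $q:G\times G\to\mathbb R$ be a Borel function.

**Theorem.** *Assume the following.*

- **(a)** $S\neq\emptyset$.
- **(b)** $\mathbb E\,d^2(T_\xi x,T_\xi y)\le(1+\epsilon)d^2(x,y)-\tau q(x,y)$ *for all* $x,y\in G$.
- **(c)** $\int q\,d\gamma\ge\rho^{-1}(D(\mu))^2$ *whenever* $D(\mu)\le\bar t$ *and* $\gamma$ *is an optimal coupling of* $\mu$ *with some* $\pi\in S$.

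*Let $t_0=D(\mu_0)\le\bar t$, and put $\mu_k=\mu_0P^k$ and $t_{k+1}=\theta(t_k)$.*

**(i)** *For all $k$, we have $D(\mu_{k+1})\le\theta(D(\mu_k))$.*

**(ii)** *Suppose that $G$ is compact, or that $\theta$ is nondecreasing on $[0,\bar t\,]$. If $\sum_k t_k<\infty$, then $\mu_k$ converges to some $\pi_\infty\in S$, and*
$$
W(\mu_k,\pi_\infty)\le 2C\sum_{j\ge k}t_j .
$$
*The constant $C$ is independent of $k$ and $\mu_0$. If $\theta$ is nondecreasing, one can take $C=1$.*

The integral in (c) is defined because (b) gives $\tau q\le(1+\epsilon)d^2$.

**This contains the main theorem of Hermer, Luke and Sturm** [2, Theorem 2.6]. There $G$ is a compact subset of a separable Hadamard space, the $T_i$ are continuous, $\epsilon<1$, $\tau=(1-\alpha)/\alpha$ with $\alpha\in(0,1)$, and $D<\bar t$ everywhere. The function $q$ is $q(x,y)=\mathbb E\,\psi(x,y,T_\xi x,T_\xi y)$, where
$$
\psi(x,y,u,v)=d^2(u,x)+d^2(v,y)+d^2(u,v)+d^2(x,y)-d^2(u,y)-d^2(x,v).
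$$
Their subregularity hypothesis is $D(\mu)\le\rho(\Psi(\mu))$, where $\Psi(\mu)$ is the infimum of $(\int q\,d\gamma)^{1/2}$ over the couplings in (c). This is exactly (c). Their conclusions are (i) and, when the orbits of $\theta$ are summable, convergence at rate $O(s_k(t_0))$ with $s_k(t_0)=\sum_{j\ge k}t_j$. We do not need their further hypothesis $\Psi^{-1}(0)=S$.

## 2. Previous work and what is new

The simplest earlier proof I know is the original one in [2]. It follows the deterministic scheme of Luke, Thao and Tam [6]; see also Lauster and Luke [3]. Luke [4] gives a version for partially separable optimization. Luke, Schultze and Grubmüller [5] observe that the original proof needs (b) only for $y$ in the supports of invariant measures. The same is true of the proof below.

I keep two standard ideas that [2] also uses: applying the same random map to both members of a coupling (see [1]), and summing the iterates of a comparison function (see Pták [7]). Two things are new.

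**A shorter argument.** Section 3 proves the bound $W(\mu,\mu P)\le2D(\mu)$ directly, without first showing that $S$ is closed or that the distance to it is attained. This one bound gives both the Cauchy property and the invariance of the limit. Section 3 thus replaces the whole argument of [2], including its supporting results.

| Ingredient of the proof in [2] | Here |
|---|---|
| Almost firm nonexpansiveness "in measure" (Proposition 3.5) | One integration of (b) |
| Nonnegativity of $\psi$ in CAT(0) spaces (Lemma 2.5) | Not used |
| Feller property and closedness of $S$ (Lemma 2.3) | Not used |
| Local compactness of $\mathscr P_2(G)$ and nearest invariant measures | Not used |
| Invariance of limits of Feller chains | The case $D(\mu)=0$ of the bound above |

**The stated rate without monotonicity.** The "backwards induction" in [2] passes from (i) to $D(\mu_k)\le t_k$. This inference needs $\theta$ to be nondecreasing, which does not follow from the hypotheses. Without monotonicity, the recursion (i) alone does not give the rate even up to a constant.

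To see this, let $\phi$ be piecewise linear through $(1,\frac1{16})$, $(2,\frac12)$, $(4,\frac14)$, extended by $\phi(4u)=4\phi(u)$ and $\phi(0)=0$. Its slopes are less than $1$, and $0<\phi(u)\le u/4$ for $u>0$. Hence $\theta(t)=\sqrt{\phi(t^2)}$ comes from a gauge, with $\epsilon=0$ and $\tau=1$, and all its orbits are summable. The orbit of $t_0=1$ is $t_k=4^{-k}$. Yet the much slower sequence $d_0=1$, $d_k=2^{-k}/\sqrt8$ for $k\ge1$, satisfies $d_{k+1}\le\theta(d_k)$.

Seidman [8] showed that a continuous function with summable orbits has a monotone majorant with summable orbits. That would recover convergence, but only at the rate of the majorant. Section 4 obtains the stated rate by using the fact that $P$ is affine. It has no counterpart in [2], and a reader who grants the tacit assumption of [2] can stop after Section 3.

## 3. The proof

**Lemma 1.** *If $t=D(\mu)\le\bar t$, then*
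$$
D(\mu P)\le\theta(t)\qquad\text{and}\qquad W(\mu,\mu P)\le t+\theta(t)\le 2t .
$$
*In particular, $D(\mu)=0$ implies $\mu\in S$.*

*Proof.* Let $\pi\in S$, and let $(X,Y)$ be an optimal coupling of $\mu$ and $\pi$, independent of $\xi$. Then $(T_\xi X,T_\xi Y)$ couples $\mu P$ and $\pi$. Integrating (b) and using (c) shows that $\mu P\in\mathscr P_2(G)$ and
$$
W(\mu P,\pi)^2\le(1+\epsilon)W(\mu,\pi)^2-\tau\rho^{-1}(t)^2 .
$$
Choose $\pi_n\in S$ with $W(\mu,\pi_n)\to t$. Then $\limsup_n W(\mu P,\pi_n)\le\theta(t)$. This gives the first bound, and the triangle inequality through $\pi_n$ gives the second. ∎

*Proof of the Theorem.* By Lemma 1 and induction, $D(\mu_k)\le\bar t$ for all $k$, and (i) holds. For (ii) we use the estimate
$$
D(\mu_k)\le Ct_k. \tag{1}
$$
If $\theta$ is nondecreasing, (1) follows from (i) by induction, with $C=1$. For compact $G$ and general $\theta$, it is proved in Section 4.

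Lemma 1 and (1) give $W(\mu_k,\mu_{k+1})\le2Ct_k$. So $(\mu_k)$ is Cauchy, and its limit satisfies $W(\mu_k,\pi_\infty)\le2C\sum_{j\ge k}t_j$. The distance function $D$ is $1$-Lipschitz, so $D(\pi_\infty)=\lim_k D(\mu_k)=0$. By Lemma 1, $\pi_\infty\in S$. ∎

For a linear gauge, $\theta(t)=ct$ with $c<1$. Summing the sharper bound $t+\theta(t)$ then gives $W(\mu_k,\pi_\infty)\le\frac{1+c}{1-c}\,c^kt_0$, the linear rate of [2, Corollary 2.7].

## 4. Estimate (1) without monotonicity

Let $G$ be compact. Lemma 1 gives the bound $\theta(t)$ for measures at distance exactly $t$ from $S$. We use convexity to pass this bound to measures that are closer.

Mixing optimal couplings shows that, for finite convex combinations,
$$
W\Big(\sum p_i\eta_i,\sum p_i\eta_i'\Big)^2\le\sum p_i\,W(\eta_i,\eta_i')^2. \tag{2}
$$
Since $P$ is affine, $S$ is convex. So (2) shows that $D^2$ is convex. It also shows that the points with parameters $a,a'$ on a segment $(1-a)\eta+a\eta'$ are within distance $|a-a'|^{1/2}W(\eta,\eta')$. Thus $D$ is continuous along segments.

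**Lemma 2.** *Let $0<t\le\bar t$ and $D(\nu)\le t$. Suppose that $\nu=\sum p_i\eta_i$ is a finite convex combination in which each $\eta_i$ is invariant or has $D(\eta_i)\ge t$. Then $D(\nu P)\le\theta(t)$.*

*Proof.* By Lemma 1 we may assume $D(\nu)<t$. Put $\zeta_i=\nu+a_i(\eta_i-\nu)$. Take $a_i=1$ if $\eta_i$ is invariant. Otherwise use the intermediate value theorem to choose $a_i\in(0,1]$ with $D(\zeta_i)=t$. In both cases $D(\zeta_iP)\le\theta(t)$.

Since $\sum(p_i/a_i)(\zeta_i-\nu)=0$, the measure $\nu$ is a convex combination of the $\zeta_i$. Apply $P$ and use the convexity of $D^2$. ∎

**Lemma 3.** *There is $L\ge1$ such that $D(\mu P)\le L\theta(t)$ whenever $0<t\le\bar t$ and $D(\mu)\le t$.*

*Proof.* Lemma 1 gives $D(\mu P)\le t$, and $t/\theta(t)$ is bounded on each interval $[r,\bar t\,]$ with $r>0$. So it suffices to treat small $t$.

*Case 1: no point mass is invariant.* The continuous function $x\mapsto D(\delta_x)$ is positive, hence at least $2r$ for some $r>0$. Partition $G$ into finitely many Borel sets of diameter at most $r$. Conditioning on those of positive mass writes $\mu$ as a convex combination of measures $\eta_i$, each within distance $r$ of a point mass. Thus $D(\eta_i)\ge r$. For $t\le r$, Lemma 2 gives $D(\mu P)\le\theta(t)$.

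*Case 2: some $\delta_z$ is invariant.* If $\sigma P$ is invariant for every $\sigma$, there is nothing to prove. Otherwise fix a measure $\sigma$ and a $1$-Lipschitz function $g$ with
$$
b=\int g\,d(\sigma P)-\int g\,d(\sigma P^2)>0 .
$$
Then $D(\sigma)>0$. For $t\le D(\sigma)$, choose $a\in(0,1]$ so that $\nu=(1-a)\delta_z+a\sigma$ has $D(\nu)=t$. Convexity gives $t\le\sqrt a\,D(\sigma)$.

Let $(U,V)$ be an optimal coupling of $\nu P$ and $\nu P^2$. Each of $U,V$ equals $z$ with probability at least $1-a$, so $\mathbb P(U\ne V)\le2a$. By Cauchy–Schwarz and Lemma 1,
$$
ab=\mathbb E[g(U)-g(V)]\le\sqrt{2a}\;W(\nu P,\nu P^2)\le2\sqrt{2a}\;D(\nu P)\le2\sqrt{2a}\;\theta(t).
$$
Hence $D(\mu P)\le t\le\sqrt a\,D(\sigma)\le\big(2\sqrt2\,D(\sigma)/b\big)\,\theta(t)$. ∎

*Proof of (1).* If $t_0=0$, then $\mu_0\in S$ and (1) is trivial. So assume $t_0>0$, which makes every $t_k$ positive. Put $\lambda=L^{-2}$, take any $\pi\in S$, and dilute the chain with $\pi$:
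$$
\nu_k=(1-\lambda)\pi+\lambda\mu_k .
$$
Then $\nu_{k+1}=\nu_kP$, and convexity gives $D(\nu_k)\le D(\mu_k)/L$.

We claim that $D(\nu_k)\le t_k$ for all $k$. This holds for $k=0$. Suppose it holds for $k$.

- If $D(\mu_k)\ge t_k$, Lemma 2 applies to $\nu_k$ and gives $D(\nu_{k+1})\le t_{k+1}$.
- If $D(\mu_k)<t_k$, Lemma 3 gives $D(\nu_{k+1})\le D(\mu_{k+1})/L\le t_{k+1}$.

This proves the claim. By the triangle inequality and (2),
$$
D(\mu_k)\le D(\nu_k)+W(\mu_k,\nu_k)\le t_k+\sqrt{1-\lambda}\;W(\mu_k,\pi).
$$
Since $\lambda$ does not depend on $\pi$, we may take the infimum over $\pi\in S$. Using $\sqrt{1-\lambda}\le1-\lambda/2$, we obtain $D(\mu_k)\le2t_k/\lambda$. This is (1) with $C=2L^2$, and the proof of the Theorem is complete. ∎
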